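\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\def\P{\mathbb P}
\def\E{\mathbb E}
\def\Z{\mathbb Z}
\def\A{\mathcal A}
\newcommand{\bX}{\mathbf X}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\br}{\mathbf r}
\newcommand{\fcon}{f_{\mathrm{con}}}
\newcommand{\fall}{f_{\mathrm{all}}}

\begin{document}

\title{A Short Proof of the Consistency of Cyclic Shift Testing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Copy number changes that recur at one genomic location in many tumors can point to genes involved in cancer. Their significance may be assessed by shifting each sample cyclically by an independent random offset. Walter, Wright and Nobel proved that, for Markov data, the resulting null distribution is consistent in total variation as the number of markers grows. We give a one-page proof of their theorem. An elementary inequality bounds the error in terms of a likelihood ratio evaluated at the unshifted data, and this ratio is built from ergodic averages that each tend to one. The argument removes one of the two conditions of the original theorem and allows the samples to have different distributions. It also gives a rate of convergence for uniformly positive chains, and extends to higher order chains and continuous state spaces.
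\end{abstract}

\section{Introduction}

Studies of DNA copy number and methylation record, for each of several subjects, a long and serially correlated sequence of measurements along the genome. A location at which many subjects have extreme values may be biologically important, or it may be a chance coincidence. The DiNAMIC procedure of Walter et al.\ (2011) separates these possibilities by rotating each subject's sequence through an independent random offset. This destroys the alignment between subjects and keeps most of the dependence within each one.

The difficulty in justifying the procedure is that rotation joins the two ends of a sequence, and so changes its distribution. Walter et al.\ (2014) showed that, for Markov chains, the change is asymptotically invisible to every statistic that is unaffected by a common rotation of all the subjects. Their proof is the closest earlier work, and the only proof of this theorem that we know. (We refer throughout to its arXiv version, and have not examined the text of the journal version.) Shift methods also have a long history in spatial statistics (Lotwick and Silverman 1982; Mrkvi\v{c}ka et al.\ 2019). For pairs of time series, Harris (2020) and Liang et al.\ (2025) bound the false positive probabilities of related tests, which is a different kind of conclusion from the total variation statement considered here.

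In this paper we give a much shorter proof of the theorem. The original argument bounds the error by an average over all relative alignments of the subjects. It therefore needs a law of large numbers that is uniform over alignments (Lemma 4 and Corollary 2 there), and a separate estimate for the joins, which may fall anywhere. It also passes through two auxiliary measures, and must show that all shifts of the data are distinct with high probability (Lemmas 1--3 there). We need none of these steps. We write the error as an expectation under the true distribution of the data, so that only the observed alignment has to be examined. In that alignment the subjects together form a single Markov chain, and the ordinary ergodic theorem applies.

Several ingredients are taken from Walter et al.\ (2014): averaging over common rotations, the weights and cancellation in (\ref{factor}), and the ergodic argument for a single subject that underlies Lemma \ref{lem2}. The formula for total variation distance as the sum of a positive part is classical. What we add is the reduction in Lemma \ref{lem1}, which makes these ingredients sufficient.

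Section \ref{sec2} describes the procedure and states the theorem, and Section \ref{sec3} contains the complete proof. Section \ref{sec4} gives two extensions, on which the proof does not depend.

\section{Consistency of Cyclic Shift Testing}
\label{sec2}

\subsection{Data Matrix and Cyclic Shifts}

The data form an $n \times m$ matrix $\bX$ with entries in a countable set $\A$. Rows correspond to subjects and columns to markers. The number $n$ is fixed, and $m$ tends to infinity. Column indices lie in $\Z_m = \{0,\ldots,m-1\}$ and are read modulo $m$. For $\br = (r_1,\ldots,r_n) \in \Z_m^n$, the {\em cyclic shift} $\sigma_\br$ acts on a matrix $\bx$ by
\[
(\sigma_\br \bx)_{ij} \ = \ x_{i,\,j + r_i} .
\]
We call the shift {\em constant} if $r_1 = \cdots = r_n$. The sets $S(\bx) = \{ \sigma_\br \bx : \br \in \Z_m^n \}$, called {\em orbits}, partition the space of matrices. The cyclic shift test compares a statistic $T_m(\bX)$ with values $T_m(\sigma_\br \bX)$, where $\br$ is drawn uniformly from $\Z_m^n$.

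\subsection{Testing Framework}

Let $f$ be the probability mass function of $\bX$, and write $f(S) = \sum_{\by \in S} f(\by)$. Following Walter et al.\ (2014), we compare two distributions on the orbit $S = S(\bx)$:
\begin{equation}
\label{PQ}
P_\bx(\{\by\}) \ = \ \frac{f(\by)}{f(S)}
\qquad \mbox{and} \qquad
Q_\bx(\{\by\}) \ = \ \frac{1}{|S|}, \qquad \by \in S .
\end{equation}
The first is the true conditional distribution of the data given its orbit. The second is the distribution from which the test samples. This is so even when some shifts of $\bx$ coincide, because each point of the orbit arises from the same number of vectors $\br$. We measure the error of the procedure by
\[
D_m(\bx) \ = \ \max_{B \subseteq \mathbb R} \, \bigl| P_\bx(T_m \in B) - Q_\bx(T_m \in B) \bigr| .
\]

\subsection{Principal Result}

\noindent
{\bf Definition:} A function $T$ of the data matrix is {\em invariant under constant shifts} if $T \circ \sigma_\br = T$ for every constant shift $\sigma_\br$.

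\medskip
\noindent
The largest column sum, which is the statistic used in DiNAMIC, is an example.

\begin{theorem}
\label{thm1}
Let the rows of $\bX$ be independent stationary first-order Markov chains on a countable set $\A$. Denote the stationary distribution of row $i$ by $\pi_i$, and its probability of moving from $u$ to $v$ by $p_i(v \mid u)$. Suppose that, for each $i$,
\begin{equation}
\label{cond}
p_i(v \mid u) > 0 \quad \mbox{whenever} \quad \pi_i(u) \, \pi_i(v) > 0 .
\end{equation}
If each real-valued statistic $T_m$ is invariant under constant shifts, then $D_m(\bX)$ tends to zero in mean, and hence in probability, as $m$ tends to infinity.
\end{theorem}

This contains Theorem 1 of Walter et al.\ (2014). Their second condition, that $\pi(u)\pi(v)$ divided by the two-dimensional marginal $\pi(u) p(v \mid u)$ is finite (with $0/0 = 0$), is exactly (\ref{cond}). They also assume that the rows are identically distributed and ergodic, and that $\max_{u,v} p(v \mid u) < 1$. Ergodicity follows from (\ref{cond}), and the other two assumptions are not needed.

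Control of the Type I error is a direct consequence. Let $q(\bx) = Q_\bx(T_m \geq T_m(\bx))$ be the $p$-value computed from all cyclic shifts. Within an orbit, the set $\{ q \leq \alpha \}$ has the form $\{T_m \in B\}$ and has $Q_\bx$-probability at most $\alpha$. Therefore $\P( q(\bX) \leq \alpha ) \leq \alpha + \E D_m(\bX)$.

\section{Proof of Theorem \ref{thm1}}
\label{sec3}

Row $i$ almost surely stays in $\A_i = \{ u : \pi_i(u) > 0 \}$, which we take as its state space. By (\ref{cond}), $f$ is then positive on $\Omega = \A_1^m \times \cdots \times \A_n^m$, a set that is closed under cyclic shifts. Define the averages of $f$ over the constant shifts and over all shifts,
\[
\fcon(\bx) \ = \ \frac{1}{m} \sum_{k \in \Z_m} f(\sigma_{(k,\ldots,k)} \bx) ,
\qquad
\fall(\bx) \ = \ \frac{1}{m^n} \sum_{\br \in \Z_m^n} f(\sigma_\br \bx) .
\]
Both are invariant under constant shifts. We write $a_+ = \max(a,0)$.

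\begin{lemma}
\label{lem1}
$\displaystyle \E D_m(\bX) \ \leq \ \E \left( 1 - \frac{\fall(\bX)}{\fcon(\bX)} \right)_+$.
\end{lemma}

\begin{proof}
Let $S$ be an orbit. Every shift permutes $S$, and this has two consequences. First,
\begin{equation}
\label{swap}
\sum_{\by \in S} \phi(\by) f(\by) \ = \ \sum_{\by \in S} \phi(\by) \fcon(\by)
\quad \mbox{if $\phi$ is invariant under constant shifts.}
\end{equation}
Second, $\fall$ is constant on $S$ and has sum $f(S)$ there, so $1/|S| = \fall(\by)/f(S)$ for $\by \in S$. Taking $\phi$ to be the indicator of $\{T_m \in B\}$, we obtain for $\bx \in S$
\[
P_\bx(T_m \in B) - Q_\bx(T_m \in B)
\ = \ \frac{1}{f(S)} \sum_{\by \in S} \phi(\by) \bigl( \fcon(\by) - \fall(\by) \bigr) .
\]
Replacing $B$ by its complement changes the sign of the left side. Hence
\begin{equation}
\label{orbit}
D_m(\bx) \ \leq \ \frac{1}{f(S)} \sum_{\by \in S} \bigl( \fcon(\by) - \fall(\by) \bigr)_+ .
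\end{equation}
Let $\psi = (1 - \fall/\fcon)_+$, which is invariant under constant shifts. The sum in (\ref{orbit}) is $\sum_S \psi \fcon$, and by (\ref{swap}) this equals $\sum_S \psi f$. Thus $D_m(\bX)$ is at most the conditional expectation of $\psi(\bX)$ given $S(\bX)$. Now take expectations.
\end{proof}

\begin{lemma}
\label{lem2}
Let $Z_0, Z_1, \ldots$ be a stationary Markov chain on a countable set, with stationary distribution $\pi$ and transition probabilities $p(v \mid u)$ that are all positive. Put $w(u,v) = \pi(v)/p(v \mid u)$. Then
\[
W \ = \ \frac{1}{m} \Bigl( w(Z_{m-1}, Z_0) + \sum_{j=1}^{m-1} w(Z_{j-1}, Z_j) \Bigr)
\]
tends to one in probability as $m$ tends to infinity.
\end{lemma}

\begin{proof}
A stationary irreducible chain is ergodic, so averages of an integrable function of $(Z_{j-1},Z_j)$ converge almost surely to its mean (Birkhoff's theorem; see Durrett 2019, Sections 6.1--6.2). Here the mean is
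\[
\E \, w(Z_0,Z_1) \ = \ \sum_{u,v} \pi(u) \, p(v \mid u) \, \frac{\pi(v)}{p(v \mid u)} \ = \ 1 .
\]
It remains to consider the first term of $W$. For any nonempty finite set $F$, both $Z_{m-1}$ and $Z_0$ lie in $F$ with probability at least $1 - 2\pi(F^c)$, and $w$ is bounded on $F \times F$. As $\pi(F^c)$ can be made arbitrarily small, $w(Z_{m-1},Z_0)/m$ tends to zero in probability.
\end{proof}

\medskip
\noindent
{\bf Proof of Theorem \ref{thm1}:}
For $\bx \in \Omega$ let
\[
c(\bx) \ = \ \prod_{i=1}^n \prod_{j \in \Z_m} p_i(x_{ij} \mid x_{i,j-1}) ,
\qquad
w_{ij}(\bx) \ = \ \frac{\pi_i(x_{ij})}{p_i(x_{ij} \mid x_{i,j-1})} .
\]
Row $i$ of $\sigma_\br \bx$ starts at $x_{i,r_i}$ and makes every transition around the cycle except the one into position $r_i$. Therefore
\begin{equation}
\label{factor}
f(\sigma_\br \bx) \ = \ c(\bx) \prod_{i=1}^n w_{i,r_i}(\bx) .
\end{equation}
Averaging (\ref{factor}) over all $\br$, and then over constant $\br$, gives
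\begin{equation}
\label{ratio}
\frac{\fall(\bX)}{\fcon(\bX)}
\ = \
\frac{\prod_{i=1}^n \bigl( m^{-1} \sum_{j \in \Z_m} w_{ij}(\bX) \bigr)}
{m^{-1} \sum_{j \in \Z_m} \prod_{i=1}^n w_{ij}(\bX)} .
\end{equation}
The $i$th factor of the numerator is the average $W$ of Lemma \ref{lem2} for row $i$. The denominator is the average $W$ for the sequence of columns of $\bX$. Indeed, the columns form a stationary Markov chain on $\A_1 \times \cdots \times \A_n$, with stationary distribution $\prod_i \pi_i$ and positive transition probabilities $\prod_i p_i$. By Lemma \ref{lem2} all $n+1$ averages tend to one in probability, and so does the ratio (\ref{ratio}). Lemma \ref{lem1} and bounded convergence now give $\E D_m(\bX) \to 0$. \qed

\section{Extensions}
\label{sec4}

\subsection{Rate of Convergence}

The hypothesis of the next result holds, for some $K$, whenever $\A$ is finite and (\ref{cond}) is satisfied.

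\begin{proposition}
\label{prop1}
In the setting of Theorem \ref{thm1}, suppose that $p_i(v \mid u) \geq \pi_i(v)/K$ for all $i$ and all $u,v \in \A_i$, where $K \geq 1$. Then
\[
\E D_m(\bX) \ \leq \ \frac{2 \, ( K^{n/2} + n K^{1/2} )}{\sqrt m} .
\]
\end{proposition}

\begin{proof}
We may assume $K^n \leq m$, as the bound is otherwise trivial. Suppose that in Lemma \ref{lem2} we have $w \leq M$, where $1 \leq M \leq m$. Given $Z_0,\ldots,Z_{j-1}$, the term $w(Z_{j-1},Z_j)$ has conditional mean $\sum_v \pi(v) = 1$. The terms with $1 \leq j \leq m-1$ are therefore uncorrelated, and each has variance at most $M$. It follows that
\[
\E |W - 1| \ \leq \ M/m + \sqrt{M/m} \ \leq \ 2 \sqrt{M/m} .
\]
Write (\ref{ratio}) as $W_1 \cdots W_n / W_0$. We may take $M = K$ for $W_1,\ldots,W_n$, and $M = K^n$ for $W_0$. The inequality $(1 - \prod_i a_i)_+ \leq \sum_i (1 - a_i)_+$, valid for $a_i \geq 0$, and the inequality $(1 - 1/W_0)_+ \leq |W_0 - 1|$ show that $(1 - W_1 \cdots W_n/W_0)_+ \leq \sum_{i=0}^n |W_i - 1|$. Now apply Lemma \ref{lem1}.
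\end{proof}

\subsection{Higher Order Chains and Continuous State Spaces}

Walter et al.\ (2014) indicate extensions of their theorem in these two directions. Under positivity, both follow from the argument of Section \ref{sec3}. Here $f$ denotes the density of $\bX$, and $P_\bx$ is still defined by (\ref{PQ}).

\begin{theorem}
\label{thm2}
Fix $k \geq 1$, and let the rows of $\bX$ be independent stationary Markov chains of order $k$. Suppose that row $i$ takes values in a Borel set $\A_i \subseteq \mathbb R$, and that its transition density $p_i$ and $k$-dimensional marginal density $\pi_i$, taken with respect to a $\sigma$-finite measure $\lambda_i$ and its $k$-fold product, are finite and positive. If each $T_m$ is measurable and invariant under constant shifts, then $\E D_m(\bX) \to 0$.
\end{theorem}

\begin{proof}
The proof of (\ref{orbit}) involves only one finite orbit and is unchanged. Its right side is the average of $(\fcon - \fall)_+$ over $S(\bx)$, divided by $\fall(\bx)$. The product measure $\lambda = \prod_i \lambda_i^m$ is preserved by all shifts. Hence $f$ may be exchanged for $\fall$ when integrating a function that is constant on orbits, and for $\fcon$ when integrating one that is invariant under constant shifts. This gives
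\[
\E D_m(\bX) \ \leq \ \int (\fcon - \fall)_+ \, d\lambda \ = \ \E \bigl( 1 - \fall(\bX)/\fcon(\bX) \bigr)_+ ,
\]
which is Lemma \ref{lem1}.

Let $m \geq 4k$, and redefine
\[
w_{ij}(\bx) \ = \ \frac{\pi_i(x_{ij},\ldots,x_{i,j+k-1})}{\prod_{l=j}^{j+k-1} p_i(x_{il} \mid x_{i,l-k},\ldots,x_{i,l-1})} .
\]
With $c(\bx)$ again the product of all transition densities around the cycles, (\ref{factor}) and (\ref{ratio}) hold as before. The columns form a chain of order $k$ with positive densities, whose weights are $\prod_i w_{ij}$. It is therefore enough to show that, for any one such chain $Z$, the average of its $m$ weights tends to one in probability.

The blocks $Y_j = (Z_j,\ldots,Z_{j+k-1})$ form a stationary first-order chain. Every invariant event of such a chain agrees almost surely with $\{Y_j \in B\}$, for one set $B$ and all $j$ (Doob 1953, Chapter X, Section 1). Since $(Y_0,Y_k)$ has a positive density, the event has probability zero or one, and the chain is ergodic. The weights with $k \leq j \leq m-k$ involve no wrapping and have mean $\iint \pi(u)\pi(v) = 1$, so their average tends to one.

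Each of the other $2k-1$ weights has the form $g(U,V)$, where $U$ and $V$ are the first and last $2k$ terms of $Z_0,\ldots,Z_{m-1}$, and $g$ is finite and does not depend on $m$. Let $U'$ be the $2k$ terms following $U$, let $\mu$ be the common distribution of $U$, $U'$ and $V$, and let $h$ be the density of $(U,U')$ with respect to $\mu \otimes \mu$. Restricted to the event $\{h(U,U') \leq C\}$, the distribution of $(U,U')$ is at most $C \, \mu \otimes \mu$. The same is true of $(U,V)$, because $V$ is generated from $U'$ by a Markov kernel that preserves $\mu$. Thus
\[
\P( g(U,V) > M ) \ \leq \ \P( h(U,U') > C ) + C \, (\mu \otimes \mu)( g > M ) .
\]
The right side does not depend on $m$, and is made small by choosing first $C$ and then $M$ large. Hence $g(U,V)/m$ tends to zero in probability.
\end{proof}

\section{Discussion}

The consistency of cyclic shift testing reduces to the convergence of $n+1$ ergodic averages, one for each row of the data and one for its sequence of columns.

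The remaining hypothesis (\ref{cond}) cannot be dropped. Suppose that $n \geq 2$ and that the rows are independent copies of a stationary irreducible aperiodic chain with $p(v \mid u) = 0$ for some $u, v$. Let $T_m$ indicate that, for some $j \in \Z_m$, every row has $u$ in position $j-1$ and $v$ in position $j$. With probability tending to $(\pi(u)\pi(v))^n > 0$, every row begins with $v$ and ends with $u$. On this event every other shift of $\bX$ contains a forbidden transition, so $P_\bX(T_m = 1) = 1$, whereas $Q_\bX(T_m = 1) = m^{1-n}$.

For fixed $K > 1$ and $\varepsilon > 0$, Proposition \ref{prop1} allows $n$ to grow as fast as $(1-\varepsilon)\log m/\log K$. It gives no information about cohorts much larger than this.

\section*{References}

\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{2pt}}

\item Doob, J.\,L. (1953). {\em Stochastic Processes}. Wiley, New York.

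\item Durrett, R. (2019). {\em Probability: Theory and Examples}, 5th ed. Cambridge University Press.

\item Harris, K.\,D. (2020). A shift test for independence in generic time series. arXiv:2012.06862.

\item Liang, R., Dyson, S., Barber, R.\,F. and Holz, D.\,E. (2025). False positive control in time series coincidence detection. arXiv:2512.17372.

\item Lotwick, H.\,W. and Silverman, B.\,W. (1982). Methods for analysing spatial processes of several types of points. {\em Journal of the Royal Statistical Society, Series B} {\bf 44}, 406--413.

\item Mrkvi\v{c}ka, T., Dvo\v{r}\'ak, J., Gonz\'alez, J.\,A. and Mateu, J. (2019). Revisiting the random shift approach for testing in spatial statistics. arXiv:1911.00240.

\item Walter, V., Nobel, A.\,B. and Wright, F.\,A. (2011). DiNAMIC: a method to identify recurrent DNA copy number aberrations in tumors. {\em Bioinformatics} {\bf 27}, 678--685.

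\item Walter, V., Wright, F.\,A. and Nobel, A.\,B. (2014). Consistent testing for recurrent genomic aberrations. arXiv:1403.1876. Journal version: {\em Biometrika} {\bf 102} (2015), 783--796.

\end{list}

\end{document}
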